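\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\KK{\mathcal{K}}
\def\conn{\mathbin{\#}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\Kaw}{Kaw}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}
\numberwithin{equation}{section}

\begin{document}

\title[Negative amphichiral knots and rational balls]{A note on negative amphichiral knots and rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine proved that one rational homology $4$-ball contains slice disks for all strongly negative amphichiral knots, and Di Prisa, Lee, and \c{S}avk proved that every negative amphichiral knot is slice in a boundary sum of copies of it. We show that every number of copies is needed. For each $n$, we construct a negative amphichiral knot that is slice in a sum of $n$ copies but bounds no locally flat disk in any rational homology ball whose mod $2$ first homology has rank less than $n$. In particular, a negative amphichiral knot need not be concordant to a strongly negative amphichiral one. We also extend Levine's theorem to balls with cyclic fundamental group of any even order.
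\end{abstract}

\maketitle

\section{Introduction} \label{sec: intro}

Let $V$ be a compact, oriented, smooth $4$-manifold with $\partial V = S^3$. A knot is \emph{slice in $V$} when it bounds a smooth disk there, and it is \emph{rationally slice} when this happens for some rational homology ball $V$. For a closed manifold $Z$, ``slice in $Z$'' will mean slice in $Z - B^4$.

Symmetry is the basic source of rationally slice knots. An oriented knot $K$ is \emph{negative amphichiral} if an orientation-reversing diffeomorphism of $S^3$ carries $K$ to itself and reverses its orientation. It is \emph{positive amphichiral} if the same holds with the orientation of $K$ preserved. A negative amphichiral knot whose symmetry can be chosen to be an involution with two fixed points is \emph{strongly negative amphichiral}, or a SNACK. Kawauchi \cite{Kaw09} constructed, for each SNACK, a rational homology ball in which it is slice. Levine \cite[Theorem 1.1]{Lev23} proved that this ball is always $Z_0 - B^4$, where $Z_0$ is a certain $S^2$-bundle over $\R\mathrm{P}^2$ with $\pi_1(Z_0) \cong \Z_2$.

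It is natural to try to delete the word ``strongly'' from Levine's theorem. Di Prisa, Lee, and \c{S}avk \cite{DLS26} came closest, by showing that every negative amphichiral knot $K$ is slice in $\conn n Z_0$ for some $n$. They write $\Kaw(K)$ for the least such $n$. They ask whether $\Kaw(K)$ can exceed $1$, and whether $K$ is always concordant to a SNACK \cite[Questions 1 and 3]{DLS26}.

Our main theorem answers both questions. It shows that $\Kaw$ takes every value on negative amphichiral knots, and that for our examples nothing is gained by using other rational homology balls or locally flat disks. In Section \ref{sec: main}, we will prove:

\begin{theorem} \label{thm: main}
For every $n \ge 1$, there are negative amphichiral knots $K_1, \dots, K_n$, each slice in $Z_0$, with the following property. Let $S \subset \{1, \dots, n\}$, and let $K_S$ be the connected sum of the $K_m$ with $m \in S$. If $K_S$ bounds a locally flat disk in a topological rational homology $4$-ball $V$, then
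\[
\dim H_1(V;\Z_2) \ge |S|.
\]
In particular, $K_S$ is a negative amphichiral knot with $\Kaw(K_S) = |S|$.
\end{theorem}

Levine's theorem does extend in another direction. The manifold $Z_0$ is the member $X_{2,0}$ of a family $X_{k,a}$ of rational homology spheres with fundamental group $\Z_k$ \cite[Figure 2]{Lev23}. The manifold $X_{k,0}$ is the spin manifold obtained from $S^1 \times S^3$ by surgery on a circle that represents $k$ times a generator. A short argument in Section \ref{sec: even} gives:

\begin{theorem} \label{thm: even}
Let $k \ge 2$ be even. Every knot that is slice in $Z_0$ is slice in $X_{k,0}$. In particular, every SNACK is slice in $X_{k,0}$.
\end{theorem}

Levine asked whether a non-slice knot can be slice in $X_{k,a}$ when $k > 2$ \cite[Question 1.5]{Lev23}. By Theorem \ref{thm: even}, the figure-eight knot is an example whenever $k$ is even and $a=0$.

\begin{remark}
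The two theorems determine exactly which groups occur as $H_1(V;\Z)$ for a rational homology ball $V$ in which $K_S$ is slice: they are the finite abelian groups $H$ with $\dim(H \otimes \Z_2) \ge |S|$. Indeed, such a group is a sum of cyclic groups $\Z_{k_i}$ with at least $|S|$ of the $k_i$ even, and $K_S$ is slice in the connected sum of the $X_{k_i,0}$.
\end{remark}

We record some consequences before giving the proofs. Let $\mathcal{N}$ be the group of concordance classes of negative amphichiral knots. The classes of SNACKs form a subgroup $\mathcal{N}_s$, since SNACKs can be summed equivariantly at a fixed point.

\begin{corollary} \label{cor: main}
The following hold in both the smooth and the topological category.
\begin{enumerate}
\item No rational homology $4$-ball contains slice disks for all negative amphichiral knots.
\item The concordance classes of knots that are slice in $Z_0$ do not form a subgroup.
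\item The quotient $\mathcal{N}/\mathcal{N}_s$ is isomorphic to $\Z_2^\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two statements are immediate from Theorem \ref{thm: main}. If $|S| \ge 2$, then $K_S$ is not concordant to a SNACK, by Levine's theorem. The map $\Z_2^n \to \mathcal{N}/\mathcal{N}_s$ defined by $K_1, \dots, K_n$ therefore has kernel of dimension at most $1$. Since $n$ is arbitrary and $\mathcal{N}$ is a countable group of exponent $2$, the third statement follows.
\end{proof}

Each $K_m$ is a satellite $P_m(J_m)$, where $J_m$ is a SNACK and $P_m$ is a pattern of winding number one that takes the unknot $O$ to a slice knot. If $P_m$ acted on the topological concordance group by connected sum with a fixed knot, then $K_m$ would be topologically concordant to $J_m$. This cannot happen for both $m=1$ and $m=2$, because $J_1 \conn J_2$ is a SNACK. Hence:

\begin{corollary} \label{cor: pattern}
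There is a pattern of winding number one that does not act by connected sum on the topological concordance group.
\end{corollary}

We do not know of an earlier example. For the Mazur pattern, Manchester \cite{Man22} gives evidence of the opposite behavior.

The closest earlier results, and the tools that we borrow, are as follows.

\begin{itemize}
\item
Hartley \cite{Har80} found negative amphichiral knots that are not SNACKs. Such knots cannot be hyperbolic \cite{Kaw79} or fibered \cite{DLS26}. Di Prisa, Lee, and \c{S}avk identified positive amphichiral companions as the source of the difficulty, gave conditions under which a negative amphichiral knot is concordant to a SNACK, and proposed candidates for $\Kaw > 1$. Our examples also have positive amphichiral companions; we make no claim about their candidates.

\item
Di Prisa and \c{S}avk \cite{DS} proved an equivariant version of Levine's theorem for Klein amphichiral knots. The knots $J_m$ below were shown to be rationally slice by Cha \cite{Cha07}.

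\item
Our obstruction uses the $L^2$-signatures of Cochran, Orr, and Teichner \cite{COT03}, together with the Cheeger--Gromov bound in the manner of Cochran and Teichner \cite{CT07}. Blanchfield pairings over unlocalized group rings are due to Leidy \cite{Lei06}, and were applied to concordance by Cochran, Harvey, and Leidy \cite{CHL09}.
\end{itemize}

All of our knots are slice in connected sums of copies of $Z_0$, so we do not settle whether every rationally slice knot has this property \cite[Question 1.3]{Lev23}. We also say nothing about $X_{k,a}$ when $k$ or $a$ is odd. Finally, our obstruction is topological, which leaves the following open.

\begin{question}
Is $\Kaw$ bounded on negative amphichiral knots that are topologically slice?
\end{question}

\section{Proof of Theorem \ref{thm: main}} \label{sec: main}

We write $E(J)$ for the exterior of a knot $J$. To \emph{infect} along a component $\gamma$ of an unlink by $J$ is to replace a tubular neighborhood of $\gamma$ by $E(J)$, matching the meridian of $J$ with the $0$-framed longitude of $\gamma$, and the longitude of $J$ with the meridian of $\gamma$. The ambient manifold remains $S^3$. After an infection, we use the name $\gamma$ for its longitude, which is now the meridian of $J$.

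The knots $K_m$ have two kinds of companions. The first kind is negative amphichiral. For $m \ge 1$, let $J_m$ be the genus one two-bridge knot with fraction $(4m^2+1)/2m$. It has Seifert matrix $\left(\begin{smallmatrix} m & 1 \\ 0 & -m \end{smallmatrix}\right)$ and Alexander polynomial
\[
\Delta_m(t) = -m^2 t + (2m^2+1) - m^2 t^{-1}.
\]
This knot is hyperbolic, invertible, and amphichiral, so it is a SNACK \cite{Kaw79}. The roots of $\Delta_m$ are $\nu_m^{\pm 1}$, where the $\nu_m > 1$ are distinct real numbers. Also, $\Delta_m(1) = 1$, while $\Delta_m(-1) = 4m^2+1$ is not a square.

The second kind is positive amphichiral. Consider the orientation-reversing map $f(z,w) = (iz, \bar w)$ of $S^3 \subset \C^2$. It has order $4$, and it rotates the circle $\{w=0\}$. Tie a figure-eight knot into this circle inside a small ball, and tie its images into the three translates of that ball. This gives an $f$-invariant oriented knot $Q_0$. Its rational Alexander module is
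\[
A = A_0 \oplus A_1 \oplus A_2 \oplus A_3, \qquad A_j \cong \Q[s^{\pm1}]/(\Delta), \qquad \Delta = \Delta(s) = s - 3 + s^{-1},
\]
with indices taken mod $4$. The summands are simple modules, they are orthogonal for the Blanchfield pairing, and $f$ carries $A_j$ to $A_{j+1}$.

Choose curves $\alpha_0$ and $\beta_0$ that have linking number zero with $Q_0$, such that $\alpha_0$ represents a nonzero element of $A_0$ and $\beta_0$ represents an element of $A_0 \oplus A_1$ with both components nonzero. Set $\alpha_j = f^j(\alpha_0)$ and $\beta_j = f^j(\beta_0)$. We can arrange that these eight curves form an unlink. To see this, take small meridian disks of $Q_0$ and join them by generic arcs to a base point, so that the resulting meridians generate the knot group. A regular neighborhood of this contractible complex is a ball that is disjoint from its translates. Place $\alpha_0$ and $\beta_0$ in this ball, and make them an unlink there by crossing changes, which do not affect their homotopy classes in $S^3 - Q_0$.

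Let $\Theta_N$ be the connected sum of $N$ right-handed trefoils. Define $Q_N$ by infecting $Q_0$ along $\alpha_0, \alpha_2$ by $\Theta_N$, along $\beta_0, \beta_2$ by $\Theta_{3N}$, and along the curves with odd index by the mirror images of these knots. The map $f$ extends over the inserted exteriors, so $Q_N$ is positive amphichiral. Since the linking numbers vanish, the infections do not change $A$, its Blanchfield pairing, or the classes of the $\alpha_j$ and $\beta_j$.

We now build the patterns. Let $r$ be the reflection of $S^3$ in a sphere $\Sigma$, and let $B_+$ be one of the balls that $\Sigma$ bounds. Let $a \subset B_+$ be an arc joining the poles of $\Sigma$ and knotted in the torus knot $T_{2,5}$. Put $L = a \cup r(a)$, and let $\eta$ be the equator of $\Sigma$, which is a meridian of $L$. The complement $Y$ in $B_+$ of an open neighborhood of $L \cup \eta$ is diffeomorphic to $E(T_{2,5})$.

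Choose base points $p, p' \in Y \cap \Sigma$, one in each hemisphere, and join them by an arc $\sigma \subset Y$ such that $\lambda = \sigma \cdot r(\sigma)^{-1}$ is a meridian of $\eta$. Let $x_1, x_2$ generate $\pi_1(Y,p)$. Choose disjoint arcs $\tau_1, \dots, \tau_4 \subset Y$ as follows: $\tau_1$ and $\tau_2$ have their ends on $\Sigma$ near $p$ and represent $x_1$ and $x_2$, while $\tau_3$ and $\tau_4$ have their ends near $p'$ and represent $\sigma^{-1} x_1 \sigma$ and $\sigma^{-1} x_2 \sigma$. After crossing changes among these arcs, we may assume that they are simultaneously parallel in $B_+$ to disjoint arcs in $\Sigma - \eta$. Then $\eta$ and the four circles $\gamma_l = \tau_l \cup r(\tau_l)$ form an unlink. In the complement of $L \cup \eta$, there are free homotopies
\begin{equation} \label{eq: gamma}
\gamma_j \simeq x_j \, r(x_j)^{-1}, \qquad \gamma_{j+2} \simeq x_j \, \lambda \, r(x_j)^{-1} \lambda^{-1} \qquad (j = 1,2).
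\end{equation}

Fix an integer $N \ge 0$. Let $K_m$ be the result of infecting $L$ along $\eta$ by $J_m$, and along each $\gamma_l$ by $Q_{9^{4m+l} N}$. Performing only the infections along the $\gamma_l$ gives a winding number one pattern $P_m$ in the exterior of $\eta$, and $K_m = P_m(J_m)$.

\begin{lemma} \label{lemma: slice}
The knot $K_m$ is negative amphichiral, $P_m(O)$ is slice, and $K_m$ is slice in $Z_0$.
\end{lemma}

\begin{proof}
The reflection $r$ reverses $L$. It preserves the longitude of $\eta$ and reverses its meridian, so it extends over $E(J_m)$ because $J_m$ is negative amphichiral. It reverses the longitude of each $\gamma_l$ and preserves its meridian, so it extends over the remaining exteriors because those knots are positive amphichiral. This proves the first claim.

In $B^4 = B_+ \times [-1,1]$, the link $L \cup \gamma_1 \cup \dots \cup \gamma_4$ bounds the disjoint disks $a \times [-1,1]$ and $\tau_l \times [-1,1]$. Since the $\tau_l$ form a trivial tangle, the exterior of the last four disks is a boundary sum of four copies of $S^1 \times B^3$. Each copy is a collar on the solid torus that is the normal circle bundle of the corresponding disk. Glue a $4$-ball to each of these solid tori, along a $0$-framed tubular neighborhood of the companion knot in its boundary. The result is a boundary sum of $4$-balls, and in it $a \times [-1,1]$ is a slice disk for $P_m(O)$.

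Finally, $J_m$ is slice in $Z_0$ by Levine's theorem. A neighborhood of its slice disk contains a slice disk for $P_m(J_m)$, since $P_m(O)$ is slice.
\end{proof}

To choose $N$, we use the von Neumann invariant $\rho(M,\phi) \in \R$ of a closed oriented $3$-manifold $M$ and a homomorphism $\phi \co \pi_1(M) \to \Gamma$. Write $M_K$ for the $0$-surgery on $K$. A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. We need three facts.

\begin{enumerate}
\item[(R1)] For each $M$, there is a constant $C$ such that $|\rho(M,\phi)| < C$ for all $\phi$ \cite{CG85}.

\item[(R2)] Suppose $K$ bounds a locally flat disk in a rational homology ball. If $\Gamma$ is PTFA and $\phi \co \pi_1(M_K) \to \Gamma$ extends over the exterior of the disk, then $\rho(M_K,\phi) = 0$. See \cite[Theorem 4.2]{COT03} and \cite[Theorem 2.1]{CHL09}.

\item[(R3)] Suppose $K$ is obtained from $K^0$ by infecting along the components of an unlink by knots $T_i$. Let $\Gamma$ be PTFA, and let $\phi \co \pi_1(M_K) \to \Gamma$ have abelian image on each $\pi_1(E(T_i))$. Then $\phi$ induces a homomorphism $\phi^0$ on $\pi_1(M_{K^0})$, and
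\[
\rho(M_K,\phi) - \rho(M_{K^0},\phi^0) = \sum_i \epsilon_i \, \rho_0(T_i).
\]
Here $\epsilon_i$ is $0$ if $\phi$ kills the meridian of $T_i$ and is $1$ otherwise, and $\rho_0$ is the average of the Levine--Tristram signature function \cite[Lemma 2.3]{CHL09}.
\end{enumerate}

Note that $\rho_0(\Theta_N) = -4N/3$, and that mirroring changes its sign. Let $K_S^0$ be the knot $K_S$ for the parameter value $N=0$. \emph{From now on, $N$ is larger than the constants in} (R1) \emph{for the $0$-surgeries on all the knots $K^0_S$ with $S \subset \{1, \dots, n\}$.}

For the rest of this section, fix a nonempty set $S$ and a locally flat disk for $K = K_S$ in a rational homology ball $V$. Let $W$ be the exterior of the disk, so that $\partial W = M = M_K$, and let $G = \pi_1(W)$. The meridian $\mu$ of $K$ gives a rational homology equivalence $S^1 \to W$.

We use the rational derived series: $G^{(0)} = G$, and $G^{(k+1)}$ is the kernel of $G^{(k)} \to H_1(G^{(k)};\Q)$. Put $G^{(\omega)} = \bigcap_k G^{(k)}$. The group $G/G^{(1)}$ is infinite cyclic, and we choose its generator $t$ so that $\mu$ maps to $t^c$ with $c \ge 1$. For $k \ge 1$, the group $\Gamma = G/G^{(k)}$ is PTFA, and
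\[
H_1(W;\Q\Gamma) = \big(G^{(k)}/G^{(k+1)}\big) \otimes \Q.
\]
The ring $\Q\Gamma$ is an Ore domain with a skew field of fractions $\KK$. By \cite[Proposition 2.10]{COT03}, we have $H_*(W,\mu;\KK) = 0$. Since $\mu \ne 1$ in $\Gamma$, it follows that $H_*(W;\KK) = 0$. Duality then gives $H_*(M;\KK) = 0$, and the same holds in cohomology.

The argument has three steps. Signatures force the curves $\gamma_l$ into $G^{(\omega)}$. This in turn forces the longitude of each $J_m$ into $G^{(\omega)}$. Finally, each of these longitudes accounts for one dimension of $H_3(W;\Z_2)$. The first step needs a lemma about group rings, in which the bar denotes the involution $g \mapsto g^{-1}$.

\begin{lemma} \label{lemma: algebra}
Let $\Gamma$ be PTFA, and let $s \ne 1$ lie in an abelian normal subgroup $B$ of $\Gamma$. Suppose $w_0, w_1, w_2 \in \Q[s^{\pm1}]$ are not divisible by $\Delta = s - 3 + s^{-1}$. Then there are no $u_1, u_2 \in \Q\Gamma$ such that
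\begin{equation} \label{eq: isotropic}
\delta_{ij} \, w_j \Delta^{-1} + u_i \, w_0 \Delta^{-1} \, \bar u_j \in \Q\Gamma \qquad \text{for all } i,j \in \{1,2\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the subgroup of elements that conjugate $s$ to $s^{\pm1}$. It contains $B$, and $\Delta$ is central in $\Q\Pi$. Let $\mathcal{E} = \Q\Pi/(\Delta)$.

If $g \notin \Pi$ and $s' = gsg^{-1}$, then $\Delta(s')$ and $\Delta(s)$ are coprime in the Laurent polynomial ring $\Q[\langle s, s' \rangle]$. This is clear when $\langle s,s' \rangle \cong \Z^2$. Otherwise $s = z^b$ and $s' = z^{b'}$ with $b, b'$ nonzero and $|b| \ne |b'|$, and the roots of $\Delta(z^b)$ and $\Delta(z^{b'})$ have different absolute values. Since $\Q\Pi$ is free over $\Q[\langle s,s' \rangle]$, left multiplication by $\Delta(s')$ is injective on $\mathcal{E}$.

Suppose that \eqref{eq: isotropic} holds. Write $u_i = u_i' + u_i''$, with $u_i'$ supported in $\Pi$ and $u_i''$ supported outside $\Pi$. Let $d \in \Q B$ be the product of the $\Delta(gsg^{-1})$ over all $g$ in the supports of $u_1''$ and $u_2''$. Because $g \Delta^{-1} = \Delta(gsg^{-1})^{-1} g$, we have $d \, u_i'' w_0 \Delta^{-1} \in \Q\Gamma$. Multiplying \eqref{eq: isotropic} on the left by $\Delta d$ thus gives
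\[
d \, (\delta_{ij} w_j + u_i' w_0 \bar u_j) \in \Delta \, \Q\Gamma.
\]
Apply the projection $\Q\Gamma \to \Q\Pi$, which is left $\Q\Pi$-linear, and cancel $d$. We obtain
\begin{equation} \label{eq: rank}
\delta_{ij} w_j = - u_i' \, w_0 \, \overline{u_j'} \quad \text{in } \mathcal{E}.
\end{equation}

The ring $\mathcal{E}$ is graded by $\Pi/\langle s \rangle$, and each graded piece has dimension $2$ over $\Q$. Let $D$ be a finite nonempty subset of $\Pi/\langle s \rangle$ containing the degrees that occur in $\overline{u_1'}$ and $\overline{u_2'}$. The grading group is solvable, hence amenable, so it has a finite subset $\Phi$ with $|D\Phi| < 2|\Phi|$. By counting dimensions, there are $e_1, e_2 \in \mathcal{E}$ supported in $\Phi$, not both zero, with $\overline{u_1'} e_1 + \overline{u_2'} e_2 = 0$. Then \eqref{eq: rank} gives $w_1 e_1 = w_2 e_2 = 0$. This is a contradiction, since $\Delta$ is irreducible and so $w_1$ and $w_2$ are units in $\mathcal{E}$.
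\end{proof}

Let $\mathcal{Q}$ be the collection of the $4|S|$ positive amphichiral companions of $K$. Their exteriors are disjoint submanifolds of $M$.

\begin{proposition} \label{prop: gamma}
For every $Q \in \mathcal{Q}$, the image of $\pi_1(E(Q))$ in $G$ lies in $G^{(\omega)}$.
\end{proposition}

\begin{proof}
Suppose not. Let $k$ be the largest integer such that $G^{(k)}$ contains the images of all these groups, and choose $Q \in \mathcal{Q}$ whose image is not contained in $G^{(k+1)}$. Let $\Gamma = G/G^{(k+1)}$ and $R = \Q\Gamma$. The image of $\pi_1(E(Q))$ in $\Gamma$ lies in the abelian normal subgroup $G^{(k)}/G^{(k+1)}$. It is therefore infinite cyclic, generated by the image $s$ of the meridian. We obtain $\Q[s^{\pm1}]$-linear maps
\[
A \to H_1(M;R) \to H_1(W;R),
\]
and we write $\alpha_j$ also for the classes that this curve of $Q$ represents in these modules.

We first claim that each $\alpha_j$ lies in the submodule $R\alpha_0$ of $H_1(W;R)$. Let $H$ be the set of elements of $G^{(k+1)}$ whose classes lie in $R\alpha_0$. This is a normal subgroup of $G$. The group $G^{(k+1)}/H$ embeds in a rational vector space, so $G/H$ is PTFA. Let $\phi \co G \to G/H$ be the quotient map, and say that a curve \emph{dies} if $\phi$ kills it.

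The knot $K$ is obtained from $K_S^0$ by infecting along the curves $\alpha_j$ and $\beta_j$ of all members of $\mathcal{Q}$. These curves lie in $G^{(k+1)}$. Hence so do the groups of the inserted sums of trefoils, and $\phi$ is abelian on each of those groups. The curves fall into $f$-orbits of size four. Each orbit is infected by $\Theta_{3^i N}$ and its mirror image, with a different exponent $i$ for each orbit. Let $e_i \in \{-2, \dots, 2\}$ be the number of curves of even index in that orbit that die, minus the number of odd index that die. By (R2), (R3), and the choice of $N$,
\[
\frac{4N}{3} \, \Big| \sum_i 3^i e_i \Big| = \big| \rho(M_{K_S^0}, \phi^0) \big| < N.
\]
So the integer $\sum 3^i e_i$ is zero. If $i$ were the least index with $e_i \ne 0$, this sum would be nonzero mod $3^{i+1}$. Thus, \emph{in each orbit, equally many curves of even and of odd index die.}

Return to the curves of $Q$. The elements of $A$ that map into $R\alpha_0$ form a submodule, and the $A_j$ are simple. Consequently, if two of $\alpha_j$, $\alpha_{j+1}$, $\beta_j$ die, then so does the third. Now $\alpha_0$ dies, and hence so does $\alpha_1$ or $\alpha_3$. Thus $\alpha_j$, $\alpha_{j+1}$, and $\beta_j$ die for some $j$. Then $\beta_{j+1}$ or $\beta_{j-1}$ dies, and with it $\alpha_{j+2}$ or $\alpha_{j-1}$. The number of $\alpha$ curves that die is even and at least three, so all four die. This proves the claim.

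Choose $u_1, u_2 \in R$ such that $y_j = \alpha_j - u_j \alpha_0 \in H_1(M;R)$ maps to zero in $H_1(W;R)$ for $j=1,2$. We now use the Blanchfield pairing over $R$, as in \cite{Lei06, CHL09}. Since $H^*(M;\KK) = 0$, Poincar\'e duality and the Bockstein map give isomorphisms
\[
H_1(M;R) \cong H^2(M;R) \cong H^1(M;\KK/R).
\]
Evaluation then defines a pairing $\Bl$ on $H_1(M;R)$ with values in $\KK/R$, satisfying $\Bl(uy, u'y') = u \Bl(y,y') \overline{u'}$.

If $y$ maps to zero in $H_1(W;R)$, then its dual is the restriction of a class in $H^2(W;R) \cong H^1(W;\KK/R)$. Therefore $\Bl(y,y') = 0$ whenever $y'$ also maps to zero. On the other hand, the dual of a class coming from $A$ is the extension by zero of its dual in the cohomology of $(E(Q), \partial E(Q))$. By naturality, $\Bl$ is given on such classes by the classical Blanchfield pairing of $Q$. So $\Bl(\alpha_i,\alpha_j) = \delta_{ij} w_j \Delta^{-1}$, where $w_j \in \Q[s^{\pm1}]$ is not divisible by $\Delta$. The equations $\Bl(y_i,y_j) = 0$ are now exactly \eqref{eq: isotropic}, which contradicts Lemma \ref{lemma: algebra}.
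\end{proof}

Proposition \ref{prop: gamma} allows us to forget the companions in $\mathcal{Q}$. Undoing the infections along the $\gamma_l$ turns $M$ into the $0$-surgery $M'$ on the knot
\[
K' = \mathop{\#}_{m \in S} \, (L \conn J_m).
\]
There is a degree one map $M \to M'$ that sends each $E(Q)$ to a solid torus by a homology equivalence and is the identity elsewhere. Put $\bar G = G/G^{(\omega)}$. By the proposition, $\pi_1(M) \to \bar G$ factors through a homomorphism $\pi_1(M') \to \bar G$ that kills all the curves $\gamma_l$. By Mayer--Vietoris, $M \to M'$ induces isomorphisms on homology and cohomology with any coefficients pulled back from $\bar G$. They are compatible with Poincar\'e duality, since the degree is one.

Given $k \ge 1$, let $\Gamma = G/G^{(k)}$ and $\Gamma_0 = G^{(1)}/G^{(k)}$. Inverting the nonzero elements of $\Q\Gamma_0$ in $\Q\Gamma$ gives a skew Laurent polynomial ring $R_k = \mathbb{K}[t^{\pm1}]$ over the skew field of fractions $\mathbb{K}$ of $\Q\Gamma_0$. This ring is a left and right principal ideal domain \cite[Section 3]{COT03}, and $R_1 = \Q[t^{\pm1}]$. The sequence of the pair $(W,M)$ gives an exact sequence
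\begin{equation} \label{eq: exact}
H^2(W;R_k) \longrightarrow H^2(M';R_k) \cong H_1(M';R_k) \overset{\iota}{\longrightarrow} H_1(W;R_k).
\end{equation}
Here $H_1(W;R_k) = H_1(\bar G;R_k)$, and $\iota$ is induced by $\pi_1(M') \to \bar G$. All the homology modules of $W$ and $M'$ are torsion. So the universal coefficient theorem identifies $H^2$ with $\Ext^1(H_1, R_k)$ for both spaces, and it identifies the first map in \eqref{eq: exact} with $\Ext^1(\iota, R_k)$.

\begin{proposition} \label{prop: lambda}
For every $m \in S$, the longitude of $J_m$ is trivial in $\bar G$.
\end{proposition}

\begin{proof}
Let $Y$, $x_j$, and $\lambda$ denote the copies in $M'$ that come from the summand with index $m$. Then $\lambda$ is the longitude of $J_m$. Since the $\gamma_l$ are trivial in $\bar G$, \eqref{eq: gamma} gives $x_j = r(x_j) = \lambda^{-1} x_j \lambda$ there. So $\pi_1(Y)$ maps into the centralizer $Z(\lambda)$ of $\lambda$ in $\bar G$.

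Suppose that $\lambda \ne 1$ in $G/G^{(k)}$, and use coefficients in $R_k$ throughout. As $\lambda \in \Gamma_0$, the element $\lambda - 1$ is a unit of $R_k$. It therefore induces an automorphism of $H_*(Z(\lambda);R_k)$. But it also induces zero, because a central element acts trivially on group homology. Hence $H_*(Z(\lambda);R_k) = 0$. Writing $i \co Y \to M'$ for the inclusion, we conclude that $\iota \circ i_* = 0$ on $H_1(Y)$.

By \eqref{eq: exact}, the Poincar\'e dual of any class in $i_* H_1(Y)$ comes from $H^2(W)$. The composite $H^2(W) \to H^2(M') \to H^2(Y)$ factors through $\Ext^1(\iota \circ i_*, R_k)$, so it is zero. Thus the composite
\[
H_1(Y) \to H_1(M') \cong H^2(M') \to H^2(Y) \cong H_1(Y, \partial Y)
\]
vanishes. This is the natural map $H_1(Y) \to H_1(Y,\partial Y)$, so $H_1(\partial Y) \to H_1(Y)$ is onto.

Now compare dimensions over $\mathbb{K}$. The module $H_*(Y;R_k)$ is the homology, with rank one local coefficients in $\mathbb{K}$, of the cover of $Y$ determined by $\pi_1(Y) \to \langle t \rangle$. This cover consists of $c$ copies of $F \times \R$, where $F$ is the fiber surface of $T_{2,5}$. Since $\chi(F) = -3$, we have $\dim_{\mathbb{K}} H_1(Y) \ge 3c$. The corresponding cover of $\partial Y$ consists of $c$ copies of $S^1 \times \R$, so $\dim_{\mathbb{K}} H_1(\partial Y) \le c$. This is a contradiction.
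\end{proof}

For the last step, let $\widetilde W$ be the infinite cyclic cover of $W$. Its rational homology is finite dimensional. Let $\mathcal{A} = H_1(\widetilde W;\Q) = H_1(W;R_1)$, and let
\[
\kappa \co H_2(\widetilde W;\Q) \to \textstyle\bigwedge^2 \mathcal{A}
\]
be the dual of the cup product. This map commutes with $t$. The longitude of $J_m$ is the commutator of two loops $a_m, b_m$ on a genus one Seifert surface. The Seifert matrix is nonsingular, so these loops give a basis of the rational Alexander module of $J_m$. Let $\omega_m = \iota(a_m) \wedge \iota(b_m) \in \bigwedge^2 \mathcal{A}$. The next lemma is an instance of the standard duality between cup products and commutators (compare \cite{Sul75}).

\begin{lemma} \label{lemma: cup}
For every $m \in S$, the class $\omega_m$ lies in the image of $\kappa$.
\end{lemma}

\begin{proof}
Otherwise, there are classes $\xi_i, \xi_i' \in H^1(\widetilde W;\Q)$ with $\sum \xi_i \smile \xi_i' = 0$ such that $\sum \xi_i \wedge \xi_i'$ is nonzero on $\omega_m$. The cocycle $(x,y) \mapsto \sum \xi_i(x) \xi_i'(y)$ defines a central extension $\mathcal{H}$ of $\mathcal{A}$ by $\Q$. Its pullback to $G^{(1)} = \pi_1(\widetilde W)$ splits, since $H^2(G^{(1)};\Q)$ injects into $H^2(\widetilde W;\Q)$. So $G^{(1)} \to \mathcal{A}$ lifts to a homomorphism $G^{(1)} \to \mathcal{H}$. The lift sends $G^{(2)}$ into $\Q$, and therefore kills $G^{(3)}$. But it sends $[a_m,b_m]$ to the value of $\sum \xi_i \wedge \xi_i'$ on $\omega_m$, which is nonzero. This contradicts Proposition \ref{prop: lambda}.
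\end{proof}

Let $q$ be the largest power of $2$ that divides $c$, and let $\zeta = e^{2\pi i/q}$.

\begin{lemma} \label{lemma: eigen}
Each $\omega_m$ is a sum of eigenvectors of $t$ in $\bigwedge^2 \mathcal{A} \otimes \C$. The components $\omega_m^\zeta$ with eigenvalue $\zeta$, for $m \in S$, are linearly independent.
\end{lemma}

\begin{proof}
Use \eqref{eq: exact} with $k=1$. The module $H_1(M';R_1)$ is obtained from the rational Alexander module of $K'$ by extending scalars along $t \mapsto t^c$, so its order is $\Delta_{K'}(t^c)$. Let $h \in \Q[t^{\pm1}]$ be the order of the image $I$ of $\iota$. The image of $\Ext^1(\iota,R_1)$ is isomorphic to $\Ext^1(I,R_1)$, and Poincar\'e duality inverts $t$. So the kernel of $\iota$ has order $h(t^{-1})$, and
\[
\Delta_{K'}(t^c) \doteq h(t) \, h(t^{-1}).
\]
The roots of $\Delta_L$ lie on the unit circle, and the $\nu_m$ are distinct. Hence each $z$ with $z^c = \nu_m^{\pm1}$ is a simple root of $\Delta_{K'}(t^c)$, and exactly one of $z$ and $z^{-1}$ is a root of $h$. Let $\Omega_m^\pm$ be the set of roots of $h$ with $z^c = \nu_m^{\pm1}$.

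Let $e_\pm$ be eigenvectors, with eigenvalues $\nu_m^{\pm1}$, in the complex Alexander module of $J_m$. Then $a_m \wedge b_m$ is a nonzero multiple of $e_+ \wedge e_-$. The element $e_\pm$ generates the summand $\C[t^{\pm1}]/(t^c - \nu_m^{\pm1})$ of $H_1(M';R_1) \otimes \C$. It follows that $\iota(e_\pm) = \sum_{z \in \Omega_m^\pm} v_z$, where $v_z \ne 0$ is an eigenvector of $t$ with eigenvalue $z$. So $\omega_m$ is a sum of eigenvectors, and up to a nonzero scalar,
\[
\omega_m^\zeta = \sum v_z \wedge v_{z'}, \qquad \text{summed over } z \in \Omega_m^+, \ z' \in \Omega_m^- \text{ with } zz' = \zeta.
\]
As $m$, $z$, and $z'$ vary, the vectors $v_z \wedge v_{z'}$ are linearly independent. It therefore suffices to show that each of these sums has at least one term.

Suppose that the sum for $m$ is empty. If $z \in \Omega_m^+$, then $\zeta z^{-1} \notin \Omega_m^-$, and so $\zeta^{-1} z \in \Omega_m^+$. Thus $\Omega_m^+$ is invariant under multiplication by $\zeta$. So is $\Omega_m^-$, which consists of the inverses of the remaining $c$th roots of $\nu_m$. The monic polynomial with roots $\Omega_m^+ \cup \Omega_m^-$ is the greatest common divisor of $h(t)$ and $\Delta_m(t^c)$, so it has rational coefficients. By the invariance, it equals $g(t^q)$ for some $g \in \Q[u]$. Then
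\[
\Delta_m(u^{c/q}) = b \, g(u) \, g(u^{-1})
\]
for some $b \in \Q$. Since $c/q$ is odd, setting $u = 1$ and $u = -1$ shows that $\Delta_m(-1)/\Delta_m(1) = 4m^2+1$ is a rational square. This is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lemma: slice}, the knot $K_S$ is negative amphichiral and is slice in the connected sum of $|S|$ copies of $Z_0$. It remains to prove the inequality.

The image of $\kappa \otimes \C$ is invariant under $t$. By Lemmas \ref{lemma: cup} and \ref{lemma: eigen}, it contains $|S|$ independent eigenvectors with eigenvalue $\zeta$. This image is a quotient of the finite-dimensional space $H_2(\widetilde W;\C)$, so the kernel of $t - \zeta$ on $H_2(\widetilde W;\C)$ also has dimension at least $|S|$. Let $\C_\zeta$ be the local system on $W$ on which $t$ acts by $\zeta$. The exact sequence
\[
H_3(W;\C_\zeta) \longrightarrow H_2(\widetilde W;\C) \xrightarrow{\ t - \zeta \ } H_2(\widetilde W;\C)
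\]
shows that $\dim H_3(W;\C_\zeta) \ge |S|$.

The space $W$ has the homotopy type of a finite complex, whose chain complex with coefficients in $\C_\zeta$ is defined over $\Z[\zeta]$. Because $q$ is a power of $2$, there is a ring homomorphism $\Z[\zeta] \to \Z_2$ that sends $\zeta$ to $1$. Ranks of matrices cannot increase under this homomorphism, so $\dim H_3(W;\Z_2) \ge |S|$. Finally, $H_3(W;\Z_2) \cong H^1(W,M;\Z_2)$ by duality, and
\[
H_1(W,M;\Z) \cong H_1(W;\Z)/\langle \mu \rangle \cong H_1(V;\Z).
\]
Hence $\dim H_1(V;\Z_2) \ge |S|$.
\end{proof}

\section{Proof of Theorem \ref{thm: even}} \label{sec: even}

Write $S^1 \times S^3 = U \cup U'$, where $U$ and $U'$ are copies of $S^1 \times D^3$, and let $\ell \subset U$ be a circle that represents twice a generator. Then $Z_0 = U_\ell \cup U'$, where $U_\ell$ is obtained from $U$ by surgery on $\ell$ with the framing that makes $Z_0$ spin. The two spin structures on $U$ agree near $\ell$, because $\ell$ is trivial mod $2$. Both of them therefore extend over the surgery.

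\begin{proof}[Proof of Theorem \ref{thm: even}]
Suppose that $K$ bounds a smooth disk in $Z_0 - B^4$. We may take the deleted ball to lie in $U_\ell$. By general position the disk misses the core circle of $U'$, so after an isotopy it lies in $U_\ell - B^4$.

Now embed $U$ in $S^1 \times S^3$, preserving orientation, as a tubular neighborhood of a circle that represents $k/2$ times a generator. The image of $\ell$ represents $k$ times a generator. Surgery on it with the given framing produces a manifold that contains $U_\ell$. This manifold is spin, since any spin structure on $S^1 \times S^3$ extends over the surgery. Hence it is $X_{k,0}$, and $K$ is slice in it. The statement about SNACKs follows from Levine's theorem.
\end{proof}

\begin{thebibliography}{DL\c{S}26}

\bibitem[CG85]{CG85}
Jeff Cheeger and Mikhael Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

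\bibitem[Cha07]{Cha07}
Jae Choon Cha, \emph{The structure of the rational concordance group of knots}, Mem. Amer. Math. Soc. \textbf{189} (2007), no.~885.

\bibitem[CHL09]{CHL09}
Tim D. Cochran, Shelly Harvey, and Constance Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem[COT03]{COT03}
Tim D. Cochran, Kent E. Orr, and Peter Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem[CT07]{CT07}
Tim D. Cochran and Peter Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[DL\c{S}26]{DLS26}
Alessio Di Prisa, Jaewon Lee, and O\u{g}uz \c{S}avk, \emph{Every negative amphichiral knot is rationally slice}, Adv. Math. \textbf{503} (2026), 111267. Question numbers refer to arXiv:2509.21140.

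\bibitem[D\c{S}]{DS}
Alessio Di Prisa and O\u{g}uz \c{S}avk, \emph{Equivariant $\Q$-sliceness of strongly invertible knots}.

\bibitem[Har80]{Har80}
Richard Hartley, \emph{Invertible amphicheiral knots}, Math. Ann. \textbf{252} (1980), 103--109.

\bibitem[Kaw79]{Kaw79}
Akio Kawauchi, \emph{The invertibility problem on amphicheiral excellent knots}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{55} (1979), 399--402.

\bibitem[Kaw09]{Kaw09}
Akio Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res. \textbf{25} (2009), 177--192.

\bibitem[Lei06]{Lei06}
Constance Leidy, \emph{Higher-order linking forms for knots}, Comment. Math. Helv. \textbf{81} (2006), 755--781.

\bibitem[Lev23]{Lev23}
Adam Simon Levine, \emph{A note on rationally slice knots}, New York J. Math. \textbf{29} (2023). Numbering refers to arXiv:2212.12951.

\bibitem[Man22]{Man22}
Alex Manchester, \emph{Action of the Mazur pattern up to topological concordance}, arXiv:2212.13640.

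\bibitem[Sul75]{Sul75}
Dennis Sullivan, \emph{On the intersection ring of compact three manifolds}, Topology \textbf{14} (1975), 275--277.

\end{thebibliography}

\end{document}
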